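\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Open problem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{The Maximum Nonlinearity of $2n$-variable Balanced Boolean Functions is at Most $2^{2n-1}-2^{n-1}-n^{2-o(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
How close can a balanced Boolean function come to the nonlinearity of a bent function? The classical bound says that the gap is at least 2, and Lou, Xu and Wang recently showed that it equals 4 in eight variables. We prove that in $2n$ variables the gap exceeds $cn^2/(\log n)^3$, where $c>0$ is an absolute constant. More precisely, every $2n$-variable function of nonlinearity $2^{2n-1}-2^{n-1}-r$ with $r\le cn^2/(\log n)^3$ lies within Hamming distance $r^2$ of a bent function. The proof combines the divisibility of Walsh sums over flats with an inequality on the circuits of a binary affine space and an increment argument.
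\end{abstract}

\section{Introduction}

Balancedness and high nonlinearity are two basic requirements on the Boolean functions in a symmetric cipher \cite{Car}, and they conflict. In $2n$ variables the largest nonlinearity is $2^{2n-1}-2^{n-1}$. It is attained only by bent functions \cite{Rothaus}, none of which is balanced. Write $NLB_N$ for the largest nonlinearity of a balanced function in $N$ variables. The cost of balancedness is the gap
\[
G_n=2^{2n-1}-2^{n-1}-NLB_{2n}.
\]
The standard general bound is $G_n\ge2$ for $n\ge2$ \cite{Seberry}. Recently, Lou, Xu and Wang \cite{Lou} proved that $NLB_8=116$, that is, $G_4=4$. They asked whether $G_n\ge4$ for every $n\ge4$ \cite[Open problem 4]{Lou}.

In the other direction, a construction of Dobbertin \cite{Dobbertin} gives
\[
G_n\le 2^{n-1}-NLB_n=O(2^{n/2}),
\]
and he conjectured that this construction is optimal. The theorem of \cite{Lou} confirms the case $n=4$.

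In coding terms, the maximum nonlinearity of all $N$-variable functions is the covering radius of the Reed--Muller code RM$(1,N)$, and $NLB_N$ is its covering radius in the set of 0-resilient functions \cite{Kurosawa}. For odd $N$, see Schmidt \cite{Schmidt} for the asymptotics, and the recent preprints \cite{Hou,Li} for the covering radius of RM$(1,9)$. We consider only even $N$.

We show that the gap grows at least almost quadratically. For all $n\ge2$,
\[
NLB_{2n}<2^{2n-1}-2^{n-1}-\frac{cn^2}{(\log n)^3},
\]
where $c>0$ is absolute and logarithms are to base 2. Thus the question of \cite{Lou} has a positive answer for all large $n$, even with 4 replaced by $n^{2-o(1)}$. The bound follows from a stability theorem: a function whose nonlinearity falls short of the bent value by $r\le cn^2/(\log n)^3$ differs from a bent function in at most $r^2$ positions. We take $c=10^{-10}$ and do not optimize it, so the result gives no new information in small dimensions.

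As in \cite{Lou}, we play congruences for the Walsh spectrum against Parseval's identity, but our moduli are exponentially large. Several tools have known precursors. Random cosets were used to obtain integrality properties of Fourier coefficients by Gopalan et al.\ \cite{Gopalan}. Lemma~\ref{round} is in the spirit of that work, of Reed--Muller testing \cite{BKSSZ}, and of the structure theory of functions with small spectral norm \cite{Green}. Proposition~\ref{flat} uses the additive energy estimate for large spectra due to Shkredov \cite{Shkredov} and the iteration in Szemer\'edi's cube lemma \cite{Szemeredi}. We prove the versions that we need.

Section~2 fixes the notation and introduces divisible functions. Section~3 proves the stability theorem and the bound on $NLB_{2n}$. Section~4 contains the conclusion and some open problems.

\section{Preliminaries}

Let $B_N$ be the set of Boolean functions on $\F_2^N$, and $A_N$ the subset of affine functions. We write $d(f_1,f_2)$ for the Hamming distance and put $\chi_x(a)=(-1)^{x\cdot a}$. The {\em Walsh transform} and the {\em nonlinearity} of $f\in B_N$ are
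\[
W_f=\sum_{x\in\F_2^N}(-1)^{f(x)}\chi_x,\qquad
nl(f)=2^{N-1}-\frac12\max_\omega|W_f(\omega)|.
\]
The function $f$ is {\em balanced} if $W_f(0)=0$, and {\em bent} if $|W_f|=2^{N/2}$ everywhere. A {\em flat} is an affine subspace. We use two standard facts on Reed--Muller codes \cite{Car,MS}. A Boolean function with even weight on every flat of dimension $k+1$ has algebraic degree at most $k$. A nonzero function in $B_N$ of degree at most $k$ has weight at least $2^{N-k}$.

The symbol $\E$ denotes the uniform average, and $\one$ denotes an indicator function. For a real function $h$ on $\F_2^N$, put $\widehat h(x)=\E(h\chi_x)$, so that $h=\sum_x\widehat h(x)\chi_x$. If $a_1,\ldots,a_{\ell-1}$ are independent uniform points, then orthogonality of characters gives
\begin{equation}\label{moment}
\E\big(h(a_1)\cdots h(a_{\ell-1})h(a_1+\cdots+a_{\ell-1})\big)=\sum_x\widehat h(x)^\ell .
\end{equation}
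The case $\ell=2$ is Parseval's identity. We apply these notions to functions on a flat $Y$ by choosing affine coordinates on $Y$, and we write $\E_Y$ for the average over $Y$.

For an affine map $\varphi:\F_2^k\to\F_2^N$, not necessarily injective, and for $l\in A_k$, define
\[
X_h(\varphi,l)=2^{-k}\sum_{y\in\F_2^k}(-1)^{l(y)}h(\varphi(y)).
\]
We call $h$ {\em $k$-divisible} if all these numbers are integers. The $k$-divisible functions form an additive group. It contains every character $\chi_x$ and every function with values in $2^k\mathbb Z$. For $k\ge1$ it also contains every function with values $\pm2^{k-1}$, since a sum of $2^k$ signs is even. Restriction to a flat preserves $k$-divisibility. Composing $\varphi$ and $l$ with a projection shows that a $(k+1)$-divisible function is $k$-divisible.

Call a subset of $\F_2^k$ {\em closed} if it has even size and its elements sum to zero. A set is affinely independent exactly when it has no nonempty closed subset. A {\em circuit} is a minimal nonempty closed set. Every closed set is a disjoint union of circuits, and every circuit has at least four points.

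We will choose $\varphi$ and $l$ independently and uniformly at random. The images under $\varphi$ of affinely independent points are then independent and uniform. Moreover, $\E_l\prod_{y\in I}(-1)^{l(y)}$ is 1 if $I$ is closed and 0 otherwise. In particular, for every real function $h$,
\begin{equation}\label{second}
\E X_h^2=2^{-k}\,\E h^2 .
\end{equation}

\section{The gap $G_n$ exceeds $cn^2/(\log n)^3$}

Let $c=10^{-10}$ and $n\ge2$. Suppose that $f\in B_{2n}$ satisfies
\begin{equation}\label{hyp}
nl(f)=2^{2n-1}-2^{n-1}-r,\qquad 1\le r\le \frac{cn^2}{(\log n)^3}.
\end{equation}
This forces $n>2^{23}$, which we use in numerical estimates without further comment. Put
\[
q=2^n,\qquad \delta=2r,\qquad L=\frac{n}{640\log n},\qquad \kappa=\frac{n}{3000(\log n)^2}.
\]
Then $|W_f|\le q+\delta$, and
\begin{equation}\label{par}
2\le\delta\le n^2,\qquad \kappa\ge3,\qquad \delta\le \kappa L/8 .
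\end{equation}
Let $g(\omega)\in\{\pm1\}$ be the sign of $W_f(\omega)$, taking $g(\omega)=1$ if $W_f(\omega)=0$. Define
\[
\rho=W_f-qg,\qquad u=q-|W_f|=-g\rho .
\]
By Section~2, $\rho$ is $(n+1)$-divisible. We have $-\delta\le u\le q$, and Parseval's identity $\E(q-u)^2=q^2$ becomes
\begin{equation}\label{parseval}
\E u^2=2q\,\E u .
\end{equation}
If $u_+$ and $u_-$ are the positive and negative parts of $u$, it follows that
\[
\frac12\E u_+\le\E\Big(u_+-\frac{u_+^2}{2q}\Big)=\E\Big(u_-+\frac{u_-^2}{2q}\Big)\le\frac32\delta .
\]
Since $q\,\widehat g(x)=(-1)^{f(x)}-\widehat\rho(x)$, we obtain
\begin{equation}\label{basic}
\E u_+\le3\delta,\qquad \E|\rho|=\E|u|\le4\delta,\qquad \max_x|\widehat g(x)|\le5\delta/q .
\end{equation}

The main task is to prove that $\E\rho^2\le q/n^3$. If this fails, then (\ref{parseval}) forces the small values of $\rho$ to correlate positively with $g$. We will pass to smaller and smaller flats, each time increasing this correlation minus a penalty for the large values of $\rho$. This quantity cannot exceed $\delta$, which will give a contradiction.

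\subsection{A decomposition of divisible functions with small mean square}

\begin{lemma}\label{round}
Let $t=2^k$, and let $h$ be a $k$-divisible function on $\F_2^N$ with $\E h^2\le t/30$. Then there are integer-valued functions $\alpha$ and $\beta$ such that
\[
h=\sum_x\alpha(x)\chi_x+t\beta,\qquad \sum_x|\alpha(x)|+t^2\,\E|\beta|\le3\,\E h^2 .
\]
\end{lemma}
\begin{proof}
Suppose that $h\ne0$, and put $\sigma^2=\E h^2/t$. Since $X_h$ is an integer, (\ref{second}) gives $\E X_h^4\ge\E X_h^2=\sigma^2$.

In the expansion of $\E X_h^4$, only quadruples with $y_1+y_2+y_3+y_4=0$ contribute. Such a quadruple consists of one point repeated four times, of two points each repeated twice, or of four points forming a circuit. By (\ref{moment}),
\begin{align*}
\E X_h^4&\le t^{-3}\,\E h^4+3t^{-2}(\E h^2)^2+t^{-1}\sum_x\widehat h(x)^4\\
&\le\sigma^2\Big(t^{-2}\max_a h(a)^2+3\sigma^2+\max_x\widehat h(x)^2\Big).
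\end{align*}
Hence $t^{-2}\max h^2+\max\widehat h^{\,2}\ge9/10$. Therefore $|\widehat h(x)|\ge2/3$ for some $x$, or $|h(a)|\ge2t/3$ for some $a$.

In the first case, subtracting $\pm\chi_x$ from $h$, with the appropriate sign, lowers $\E h^2$ by at least $1/3$. In the second case, subtracting $\pm t\one_{\{a\}}$ lowers it by at least $2^{-N}t^2/3$. The new function again satisfies the hypotheses, so we reach zero after finitely many steps. Adding up the decreases gives the stated bound.
\end{proof}

\subsection{The large values must concentrate on a flat}

We next develop a tool for the range in which Lemma~\ref{round} does not apply. It rests on the following inequality.

\begin{lemma}\label{circuit}
Let $\theta_y$, $y\in\F_2^k$, be real numbers. Put
\[
S=\sum_y\sin^2\theta_y,\qquad \Lambda=\sum_C\prod_{y\in C}2|\sin\theta_y|,
\]
where $C$ runs over the circuits of $\F_2^k$. Then
\[
\Big|\E_{l\in A_k}\exp\Big(\mathrm{i}\sum_y(-1)^{l(y)}\theta_y\Big)\Big|\le\exp(\Lambda-S/2).
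\]
\end{lemma}
\begin{proof}
Write $v_y=|\sin\theta_y|$. Expand $\prod_y(\cos\theta_y+\mathrm{i}(-1)^{l(y)}\sin\theta_y)$ and average over $l$. The left side of the inequality is at most
\[
\sum_{I\text{ closed}}\ \prod_{y\in I}v_y\prod_{y\notin I}|\cos\theta_y|
\le e^{-S/2}\sum_{I\text{ closed}}\ \prod_{y\in I}2v_y,
\]
because $|\cos\theta_y|\le e^{-v_y^2/2}$ and $1\le2e^{-v_y^2/2}$. Each closed set is a disjoint union of circuits. So the last sum is at most $\prod_C\big(1+\prod_{y\in C}2v_y\big)\le e^{\Lambda}$.
\end{proof}

For the rest of this subsection, let $t=2^j$, let $s>0$, and let $h$ be a $(j+1)$-divisible function on $\F_2^N$. Define
\begin{equation}\label{defb}
h_0=h\,\one_{|h|\le s},\qquad b=t\,|\sin(\pi h/t)|\,\one_{|h|>s},
\end{equation}
and assume that
\begin{equation}\label{cond}
\E h_0^2\le t/3000,\qquad \E b^2\ge t/10 .
\end{equation}

\begin{lemma}\label{spectrum}
There are an integer $p\ge1$ and a sign $\epsilon\in\{\pm1\}$ such that the set $\Gamma=\{x:\epsilon\,\widehat b(x)\ge p/8\}$ has at least $te^{-5p}$ elements.
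\end{lemma}
\begin{proof}
Take $k=j+1$ and a random affine map $\varphi:\F_2^k\to\F_2^N$. Apply Lemma~\ref{circuit} with $\theta_y=\pi(h-h_0)(\varphi(y))/t$, so that $|\sin\theta_y|=b(\varphi(y))/t$. By divisibility,
\[
\sum_y(-1)^{l(y)}\theta_y=2\pi X_h-2\pi X_{h_0}\equiv-2\pi X_{h_0}\pmod{2\pi}.
\]
Put $\eta=2\pi^2\,\E_lX_{h_0}^2$, which depends on $\varphi$. Since $\cos z\ge1-z^2/2$, Lemma~\ref{circuit} gives $1-\eta\le\exp(\Lambda-S/2)$. For $\eta\le1/2$ we have $1-\eta\ge e^{-2\eta}$. As $\Lambda\ge0$, it follows that for every $\varphi$,
\begin{equation}\label{pointwise}
\Lambda\ge \frac S2-2\eta-\frac S2\,\one_{\eta>1/2}.
\end{equation}
By (\ref{second}) and (\ref{cond}), $\E\eta=\pi^2\E h_0^2/t\le1/300$. Hence $\eta>1/2$ has probability at most $1/150$. Also
\[
\mu:=\E S=\frac{2\,\E b^2}{t}\ge\frac15 .
\]
The summands of $S$ lie in $[0,1]$ and are pairwise independent, so $\E S^2\le\mu^2+\mu\le6\mu^2$. Averaging (\ref{pointwise}) and using the Cauchy--Schwarz inequality, we get
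\[
\E\Lambda\ge\frac\mu2-\frac1{150}-\frac12\sqrt{\frac{6\mu^2}{150}}\ge\frac\mu3 .
\]

We now bound $\E\Lambda$ from above. For even $\ell\ge4$ there are at most $(2t)^{\ell-1}/\ell!$ circuits of size $\ell$. Any $\ell-1$ points of such a circuit have independent uniform images under $\varphi$. The image of the last point is the sum of these images, since $\ell-1$ is odd. By (\ref{moment}),
\[
\E\Lambda\le\sum_{\ell\ge4\text{ even}}\frac{(2t)^{\ell-1}}{\ell!}\Big(\frac2t\Big)^\ell\sum_x\widehat b(x)^\ell
=\frac1{2t}\sum_xK\big(4\widehat b(x)\big),
\]
where $K(z)=\cosh z-1-z^2/2$. The two bounds together give
\[
\sum_xK\big(4\widehat b(x)\big)\ge\frac43\,\E b^2 .
\]
For $|v|\le1/8$ we have $K(4v)\le(4v)^4/20\le v^2/3$. By Parseval's identity, the terms with $|\widehat b(x)|\le1/8$ contribute at most $\E b^2/3$. Therefore
\begin{equation}\label{large}
\sum_{|\widehat b(x)|>1/8}e^{4|\widehat b(x)|}\ge\E b^2\ge\frac t{10}.
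\end{equation}
A term with $p/8<|\widehat b(x)|\le(p+1)/8$ is at most $e^p$. If the lemma were false, the left side of (\ref{large}) would be at most $2t\sum_{p\ge1}e^{-4p}<t/10$, a contradiction.
\end{proof}

\begin{proposition}\label{flat}
In addition to (\ref{cond}), suppose that $j\ge n/4$ and $\E b\le L$. Then there is a flat $Z\subseteq\F_2^N$ of codimension $d$, with $1\le d\le\log n$, such that
\[
\E(b\one_Z)\ge\max\{1/8,\ 2^{-d}L\}.
\]
\end{proposition}
\begin{proof}
Take $p$, $\epsilon$ and $\Gamma$ from Lemma~\ref{spectrum}. Since $|\widehat b|\le\E b\le L$, we have $p\le8L$. Define the integer $d$ by
\[
8L/p<2^d\le16L/p .
\]
Then $1\le d\le\log n$. We will show that $\Gamma$ contains a flat of dimension $d$.

Let $\Gamma'\subseteq\Gamma$ and $F=\sum_{x\in\Gamma'}\chi_x$. By H\"older's inequality and $0\le b\le t$,
\[
|\Gamma'|/8\le\epsilon\,\E(bF)\le(\E b)^{3/4}\big(\E(bF^4)\big)^{1/4}\le L^{3/4}(t\,\E F^4)^{1/4}.
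\]
Put $T=n^4t$. Since $2\cdot8^4L^3\le n^4$, we obtain
\begin{equation}\label{energy}
\sum_z|\Gamma'\cap(\Gamma'+z)|^2=\E F^4\ge2|\Gamma'|^4/T .
\end{equation}

Let $\gamma=n^{-5p}$. The choice of $d$ gives $\gamma^{2^d}\ge n^{-80L}=2^{-n/8}$. For $0\le k\le d$ we construct a subspace $U_k$ of dimension $k$ and a set $\Gamma_k\subseteq\Gamma$ such that
\[
\Gamma_k+U_k=\Gamma_k,\qquad |\Gamma_k|\ge T\gamma^{2^k}.
\]
We may take $U_0=\{0\}$ and $\Gamma_0=\Gamma$, because $te^{-5p}\ge T\gamma$. Suppose that $U_k$ and $\Gamma_k$ have been constructed, where $k<d$. Then
\[
|\Gamma_k|^2/T\ge T\gamma^{2^{k+1}}\ge2^{n/4}\,2^{-n/8}\ge n\ge|U_k| .
\]
So in (\ref{energy}) with $\Gamma'=\Gamma_k$, the terms with $z\in U_k$ contribute at most $|\Gamma_k|^4/T$. Since $\sum_z|\Gamma_k\cap(\Gamma_k+z)|=|\Gamma_k|^2$, some $z\notin U_k$ satisfies
\[
|\Gamma_k\cap(\Gamma_k+z)|\ge|\Gamma_k|^2/T\ge T\gamma^{2^{k+1}}.
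\]
Take $\Gamma_{k+1}=\Gamma_k\cap(\Gamma_k+z)$ and $U_{k+1}=U_k+\{0,z\}$.

The set $\Gamma_d$ is nonempty, so $\Gamma$ contains a coset $x_0+U_d$. For $Z=U_d^\perp$ we have
\[
\E(b\one_Z)\ge\epsilon\,\E(b\chi_{x_0}\one_Z)=2^{-d}\sum_{x\in x_0+U_d}\epsilon\,\widehat b(x)\ge p/8 .
\]
Finally, $p/8\ge1/8$ and $p/8>2^{-d}L$.
\end{proof}

\subsection{$\E\rho^2$ must be at most $q/n^3$}

We return to the function $f$. Given thresholds $t>s\ge\delta$, define
\[
\rho_0=\rho\,\one_{|\rho|\le s},\qquad \nu=\min\{|\rho|,t\}\,\one_{|\rho|>s},\qquad \psi=g\rho_0-\kappa\nu .
\]
For a flat $Y\subseteq\F_2^{2n}$, put $\Phi(Y)=\E_Y\psi$. Since $u\ge-\delta$, the condition $|\rho|>s$ is equivalent to $u>s$. For the same reason,
\begin{equation}\label{upper}
g\rho_0\le\delta,\qquad \psi\le\delta-\kappa\nu,\qquad \Phi(Y)\le\delta .
\end{equation}

\begin{lemma}\label{scale}
If $\E\rho^2>q/n^3$, then there are powers of two $s$ and $t$ such that
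\begin{equation}\label{st}
s\ge2^{n/4},\qquad n^6s\le t\le2^{n/2},
\end{equation}
and $\Phi(\F_2^{2n})\ge1/(16n^3)$.
\end{lemma}
\begin{proof}
For integers $i$ with $n/4\le i\le n/2$, put $m_i=\E(u\one_{u>2^i})$. This sequence is nonincreasing. By (\ref{basic}),
\[
\E\big(u^2\one_{|u|\le2^i}\big)\le4\delta\,2^{n/2}\le\frac{q}{4n^3}\le\frac14\E u^2 .
\]
As $u\le q$, it follows that $\E u^2\le\frac43qm_i$. Together with (\ref{basic}), this gives
\begin{equation}\label{mass}
\frac3{4n^3}\le m_i\le3n^2 .
\end{equation}
By (\ref{parseval}) it also gives $\E u\le\frac23m_i$, and hence
\begin{equation}\label{drift}
\E\big(g\rho\,\one_{|\rho|\le2^i}\big)=m_i-\E u\ge m_i/3 .
\end{equation}

Let $w=\lceil6\log n\rceil$, $R=\lfloor n/(5w)\rfloor$ and $i_0=\lceil n/4\rceil$. Then
\[
i_0+wR+w\le n/2,\qquad \kappa\le\frac{R}{12(w+2)} .
\]
By (\ref{mass}), $m_{i_0}/m_{i_0+wR}\le4n^5<2^w$. So there is an index $J=i_0+kR$, with $0\le k<w$, such that $m_{J+R}\ge m_J/2$.

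Let $\nu_i$ be the function $\nu$ for $s=2^i$ and $t=2^{i+w}$. At a given point, at most $w$ indices satisfy $2^i<u\le2^{i+w}$, and for each of them $\nu_i=u$. The values $\nu_i=2^{i+w}$ with $2^{i+w}<u$ sum to at most $2u$. Thus
\[
\sum_{i=J}^{J+R-1}\nu_i\le(w+2)\,u\one_{u>2^J}.
\]
Consequently, some $i$ in this range has $\kappa\,\E\nu_i\le\kappa(w+2)m_J/R\le m_J/12$. Take $s=2^i$ and $t=2^{i+w}$. Then (\ref{st}) holds, and by (\ref{drift}) and (\ref{mass}),
\[
\Phi(\F_2^{2n})\ge\frac{m_J}6-\frac{m_J}{12}\ge\frac1{16n^3}.\qedhere
\]
\end{proof}

\begin{lemma}\label{increment}
Let $s$ and $t=2^j$ satisfy (\ref{st}). Let $Y$ be a flat of codimension at most $n/4$ with $\Phi(Y)\ge1/(16n^3)$. Then $Y$ contains a flat $Y'$, of codimension at most $\log n$ in $Y$, such that
\[
\Phi(Y')\ge\Phi(Y)+\kappa/64 .
\]
\end{lemma}
\begin{proof}
Put $M=\E_Y\nu$. Since $\Phi(Y)>0$, (\ref{upper}) and (\ref{par}) give $M\le\delta/\kappa\le L/8$. Moreover, $g\rho_0$ has positive average on $Y$ and is at most $\delta$, so $\E_Y|\rho_0|\le2\delta$. Hence
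\begin{equation}\label{low}
\E_Y\rho_0^2\le2\delta s\le2t/n^4\le t/3000 .
\end{equation}
The restriction of $\rho$ to $Y$ is $(j+1)$-divisible. Let $b$ be the function associated with it by (\ref{defb}). Then $b\le4\nu$, and so $\E_Yb\le L$.

We claim that $\E_Yb^2\ge t/10$. Suppose not. Let $\tilde\rho$ be the residue of $\rho$ modulo $t$ in $(-t/2,t/2]$, which is a $j$-divisible function. Write $\tilde\rho=\rho_0+\rho_1$. The function $\rho_1$ vanishes where $|\rho|\le s$, and on $Y$ it satisfies
\[
|\rho_1|\le\nu,\qquad |\rho_1|\le t/2,\qquad 2|\rho_1|\le b .
\]
The last inequality follows from $|\sin\pi z|\ge2|z|$ for $|z|\le1/2$. Thus $\E_Y\tilde\rho^{\,2}\le t/3000+t/40\le t/30$, and Lemma~\ref{round} applies to $\tilde\rho$ on $Y$.

Each Fourier coefficient of $g$ on $Y$ is a signed sum of at most $2^{n/4}$ Fourier coefficients of $g$ on $\F_2^{2n}$. By (\ref{basic}), its absolute value is at most $5\delta\,2^{-3n/4}\le1/t$. The decomposition in Lemma~\ref{round} and (\ref{low}) therefore give
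\[
|\E_Y(g\tilde\rho)|\le\frac1t\sum_x|\alpha(x)|+t\,\E_Y|\beta|\le\frac3t\,\E_Y\tilde\rho^{\,2}\le\frac6{n^4}+\frac32M .
\]
Since $\E_Y|\rho_1|\le M$ and $\kappa\ge3$, we get
\[
\Phi(Y)\le\frac6{n^4}+\frac52M-\kappa M<\frac1{16n^3}.
\]
This contradiction proves the claim.

All hypotheses of Proposition~\ref{flat} now hold on $Y$. As $b\le4\nu$, we obtain a flat $Z$ of codimension $d$ in $Y$, with $1\le d\le\log n$, such that
\[
\E_Y(\nu\one_Z)\ge\max\{1/32,\ 2^{-d}L/4\}.
\]
By (\ref{upper}) and $\delta\le\kappa L/8$,
\[
\E_Y(\psi\one_Z)\le2^{-d}\delta-\kappa\,\E_Y(\nu\one_Z)\le-\frac\kappa2\,\E_Y(\nu\one_Z)\le-\frac\kappa{64}.
\]
Therefore $\E_Y(\psi\one_{Y\setminus Z})\ge\Phi(Y)+\kappa/64>0$. The set $Y\setminus Z$ is the disjoint union of the other translates of $Z$ in $Y$. On one of them, the average of $\psi$ is at least $\Phi(Y)+\kappa/64$.
\end{proof}

\begin{proposition}\label{small}
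We have $\E\rho^2\le q/n^3$.
\end{proposition}
\begin{proof}
Otherwise, choose $s$ and $t$ by Lemma~\ref{scale}. Starting from $\F_2^{2n}$, apply Lemma~\ref{increment} repeatedly, $\lceil8L\rceil$ times in all. This is permitted, because $\Phi$ increases and the codimension never exceeds
\[
(8L+1)\log n=\frac n{80}+\log n\le\frac n4 .
\]
The last flat $Y$ satisfies $\Phi(Y)>8L\kappa/64\ge\delta$, which contradicts (\ref{upper}).
\end{proof}

\subsection{Completion of the proof}

\begin{lemma}\label{bent}
There is a bent function $f_1\in B_{2n}$ with $W_{f_1}=qg$.
\end{lemma}
\begin{proof}
By Proposition~\ref{small}, Lemma~\ref{round} applies to $\rho$ with $k=n+1$. It gives
\[
\rho=\sum_x\alpha(x)\chi_x+2q\beta,\qquad \sum_x|\alpha(x)|\le3q/n^3<q .
\]
Since $|\rho|\le q$, we have $|2q\beta|<2q$, and so $\beta=0$. Hence the function
\[
F(x):=q\,\widehat g(x)=(-1)^{f(x)}-\alpha(x)
\]
is integer-valued. For every subspace $U$ of dimension $n+1$ and every $x_0$, the sum
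\[
\sum_{x\in x_0+U}F(x)=2\sum_{\omega\in U^\perp}g(\omega)\chi_{x_0}(\omega)
\]
is even. The sum of $(-1)^f$ over $x_0+U$ is even too. Thus the Boolean function $\alpha\bmod2$ has degree at most $n$. Its weight is less than $2^n$, so it is zero.

All values of $F$ are therefore odd. Parseval's identity gives $\sum_xF(x)^2=2^{2n}$, so they are all $\pm1$. Writing $F=(-1)^{f_1}$, we have $W_{f_1}=qg$.
\end{proof}

\begin{theorem}\label{stability}
Let $n\ge2$ and $c=10^{-10}$. If $f\in B_{2n}$ has nonlinearity $2^{2n-1}-2^{n-1}-r$, where $r\le cn^2/(\log n)^3$, then $d(f,f_1)\le r^2$ for some bent function $f_1$.
\end{theorem}
\begin{proof}
If $r=0$, then $f$ is bent. Otherwise (\ref{hyp}) holds. Take $f_1$ from Lemma~\ref{bent} and put $D=d(f,f_1)$. We may assume $D>0$. The function $\rho=W_f-W_{f_1}$ has exactly $D$ nonzero Fourier coefficients, each equal to $\pm2$. Also $|\widehat g|=1/q$ everywhere. Using (\ref{parseval}), we find
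\[
\E u^2=4D,\qquad \E u=2D/q,\qquad |\E u^3|=|\E(g\rho^3)|\le8D^3/q .
\]
Put $y=4D/\delta$. Since $u\ge-\delta$ and $\delta\ge2$,
\begin{align*}
0\le\E\big((u+\delta)(u-y)^2\big)&=\E u^3+(\delta-2y)\E u^2+(y^2-2\delta y)\E u+\delta y^2\\
&\le\frac{16D^3}q+4D\delta-\frac{16D^2}\delta .
\end{align*}
Therefore
\begin{equation}\label{last}
D\le r^2+\delta D^2/q .
\end{equation}
Proposition~\ref{small} gives $4D\le q/n^3$, so $\delta D/q\le1/2$. Then (\ref{last}) gives $D\le2r^2$, and consequently $\delta D^2/q\le8r^5/q<1$. Since $D$ and $r$ are integers, a second use of (\ref{last}) gives $D\le r^2$.
\end{proof}

The distance $r^2$ is best possible when $r=2^k$ and $2k<n$. To see this, take bent functions $Q_1\in B_{2k}$ and $Q_2\in B_{2n-2k}$ with $Q_2(0)=0$. Obtain $f$ from $Q_1(x')\oplus Q_2(x'')$ by changing its $r^2$ values on the flat $x''=0$. Then
\[
W_f(\omega',\omega'')=W_{Q_1}(\omega')\big(W_{Q_2}(\omega'')-2\big),
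\]
so $\max|W_f|=2^n+2r$. Bent functions in $2n\ge4$ variables have degree at most $n$ \cite{Rothaus}, so two distinct ones are at distance at least $2^n\ge2r^2$. Hence no bent function is closer to $f$ than $r^2$.

\begin{theorem}\label{main}
For every $n\ge2$, with $c=10^{-10}$,
\[
NLB_{2n}<2^{2n-1}-2^{n-1}-\frac{cn^2}{(\log n)^3}.
\]
\end{theorem}
\begin{proof}
Suppose that the nonlinearity of $f\in B_{2n}$ is at least the right side. Theorem~\ref{stability} gives a bent function $f_1$ with $d(f,f_1)\le r^2$, where $r\le cn^2/(\log n)^3$. Then $|W_f(0)|\ge2^n-2r^2>0$, so $f$ is not balanced.
\end{proof}

\section{Conclusion and open problems}

We have shown that balancedness costs more than $cn^2/(\log n)^3$ in nonlinearity in $2n$ variables, because any function with a smaller deficit is a small perturbation of a bent function. Together with Dobbertin's construction, this gives
\[
n^{2-o(1)}\le G_n\le O(2^{n/2}).
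\]
We have not determined the order of $G_n$. In our proof, one factor of $n$ comes from the choice of thresholds in Lemma~\ref{scale}. The other comes from the dimension available in Propositions~\ref{flat} and~\ref{small}. Going beyond $n^2$ seems to require a further idea.

\begin{problem}
Does $G_n$ grow faster than every power of $n$? Is $G_n=2^{n/2-o(n)}$?
\end{problem}

\begin{problem}
Is there a constant $c'>0$ such that, for large $n$, the conclusion of Theorem~\ref{stability} holds for all $r\le2^{c'n}$?
\end{problem}

\begin{problem}
For odd $N$, is the covering radius of RM$(1,N)$ at most $2^{N-1}-2^{N/2-1}-N^{2-o(1)}$?
\end{problem}

\end{document}
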